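\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\hyp}{hyp}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

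\title{Donovan's conjecture and the hyperfocal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $p$-block is Morita equivalent to a block of a group $G$ for which the covered block of $O^p(G)$ has defect bounded in terms of the hyperfocal subgroup alone. It follows that Donovan's conjecture, a proof of which has recently been announced, implies a much stronger statement: the blocks with a given hyperfocal subgroup have finitely many hyperfocal subalgebras up to Morita equivalence, and are all built from finitely many graded orders, however large their defect groups are.
\end{abstract}

\section{Introduction}

Fix a complete discrete valuation ring $\cO$ with fraction field $K$ of characteristic zero and algebraically closed residue field $k$ of characteristic $p$. Blocks are taken over $\cO$. Our starting point is the following.

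\begin{con}[Donovan]\label{donovan}
For each finite $p$-group $D$, the blocks of finite groups with defect group $D$ fall into finitely many Morita equivalence classes.
\end{con}

Eaton and Livesey~\cite{EL} proved the version over $k$ for abelian $2$-groups, the main obstacle being normal subgroups of index $p$. The version over $\cO$ for these groups is in~\cite{EEL}. A proof for all $D$, over $k$ and over $\cO$, has been announced in~\cite{OA1,OA2}.

Conjecture~\ref{donovan} treats one defect group at a time, and gives no information about how the finite lists are related as $D$ varies. The model for a uniform statement is Puig's theorem~\cite{Pu88} that a nilpotent block is Morita equivalent to $\cO D$. Nilpotent blocks are those whose \emph{hyperfocal subgroup} $Q\leq D$ is trivial. In general Puig~\cite{Pu00} showed that a source algebra is a crossed product of $D/Q$ with a \emph{hyperfocal subalgebra}, which behaves like a block with defect group $Q$, although it is not known to be one. One may therefore ask whether it is $Q$, and not $D$, that governs finiteness. As far as we know, previous work concerns special $Q$, for example cyclic groups~\cite{Wa} and Klein four groups~\cite{HZZ}.

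For a principal block of $G$ we have $Q=D\cap O^p(G)$. For other blocks $D\cap O^p(G)$ can be arbitrarily larger than $Q$. Our main result is that this discrepancy is bounded after a Morita equivalence. Such an equivalence is called \emph{basic} if it is given by a bimodule with endopermutation source.

\begin{thm}\label{main}
There is a function $\beta:\mathbb{N}\to\mathbb{N}$, depending only on $p$, with the following property. Every block whose hyperfocal subgroup has order $n$ is basic Morita equivalent to a block of a finite group $G$, with defect group $D$, such that
\[
|D\cap O^p(G)|\leq\beta(n)\qquad\text{and}\qquad |D:C_D(O^p(G))|\leq\beta(n).
\]
\end{thm}

The proof uses the classification of finite simple groups, but it does not use Conjecture~\ref{donovan}.

To state the consequences, define a \emph{seed} to consist of finite $p$-groups $\Gamma$ and $T$, a $\Gamma$-graded $\cO$-order $\Lambda$, and a homomorphism $\tau$ from $T$ to the homogeneous units of $\Lambda$. Suppose that $T$ is embedded as a normal subgroup in a finite $p$-group $D$, and that $\pi:D\to\Gamma$ is a homomorphism with $\tau(t)\in\Lambda_{\pi(t)}$ for $t\in T$. Form the subalgebra $\bigoplus_{d\in D}\Lambda_{\pi(d)}\otimes d$ of $\Lambda\otimes\cO D$, and let $\Lambda[D,\pi]$ be its quotient by the relations $\tau(t)\otimes t=1$. The trivial seed gives $\cO D$.

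\begin{thm}\label{finite}
Assume Conjecture~\ref{donovan}, and let $n\in\mathbb{N}$. Consider all blocks whose hyperfocal subgroup has order at most $n$.
\begin{enumerate}[(i)]
\item Their hyperfocal subalgebras fall into finitely many Morita equivalence classes.
\item There are finitely many seeds such that each of these blocks is Morita equivalent to $\Lambda[D,\pi]$ for one of the seeds, where $D$ is its defect group.
\end{enumerate}
\end{thm}

Statement (ii) clearly implies Conjecture~\ref{donovan}, so the two are equivalent. It extends both that conjecture and the Morita-theoretic form of Puig's theorem. Granting~\cite{OA2}, it holds without hypothesis, as does the following.

\begin{cor}\label{cor}
Assume Conjecture~\ref{donovan}. For each $n$ there is a constant $\gamma$ such that, for blocks whose hyperfocal subgroup has order at most $n$:
\begin{enumerate}[(i)]
\item those with defect group $D$ fall into at most $\gamma|D|^\gamma$ Morita equivalence classes;
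\item the Cartan invariants are at most $\gamma|D|$;
\item the Morita--Frobenius number of the block over $k$ is at most $\gamma$.
\end{enumerate}
\end{cor}

Morita--Frobenius numbers are unbounded in general~\cite{EiL}, and (iii) says that they can only grow with the hyperfocal subgroup. We do not know whether the bound in (i) can be replaced by a constant once the fusion system is fixed.

Several ideas in the proofs are borrowed. The pairing in Lemma~\ref{pairing} comes from Dade's Clifford theory~\cite{Da}. Lemma~\ref{twist} is in the spirit of Puig's treatment of blocks covered by nilpotent blocks~\cite{Pu11}. Making field automorphisms act on Deligne--Lusztig varieties by restriction of scalars is due to Digne and, for blocks, to Ruhstorfer~\cite{Ru}. Proposition~\ref{lie}(i) is close to results in~\cite{MN,JZZ}, and components of this kind are also treated in~\cite{ZZ}. Proposition~\ref{gradings} is an analogue of Eisele's finiteness theorem for rigid lattices~\cite{Ei}.

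The paper is arranged as follows. Section~2 collects facts on hyperfocal subgroups and normal subgroups. Section~3 contains the reductions, including a Jordan decomposition compatible with automorphisms. In Section~4 we bound the components which survive these reductions, and in Section~5 we prove Theorem~\ref{main}. Theorem~\ref{finite} is deduced in Section~6.

\section{Hyperfocal subgroups and normal subgroups}

Our references for fusion systems and blocks are~\cite{AKO,Li}. We identify a block with its idempotent. Given a Brauer pair $(D,e_D)$ and $S\leq D$, we write $(S,e_S)$ for the corresponding subpair. The hyperfocal subgroup $\hyp(\cF)$ of a saturated fusion system $\cF$ is generated by the subgroups $[S,\alpha]$, where $\alpha$ is a $p'$-element of $\Aut_\cF(S)$. It is strongly closed.

\begin{prop}\label{facts}
Let $b$ be a block of $G$ with defect group $D$, hyperfocal subgroup $Q$ and source algebra $A$. Let $c$ be a block of $N\lhd G$ covered by $b$.
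\begin{enumerate}[(i)]
\item Basic Morita equivalence is an equivalence relation which preserves defect groups and fusion systems. The block $b$ is basic Morita equivalent to its Fong--Reynolds correspondent in the stabilizer of $c$.
\item If $c$ is $G$-stable and nilpotent, then $b$ is basic Morita equivalent to a block of a central $p'$-extension of a group which has $D\cap N$ as a normal subgroup with quotient $G/N$.
\item If $Q\leq T\lhd D$, then $A$ has a $D$-stable subalgebra $A_T$, containing the image of $T$, with $A=\bigoplus_{u\in[D/T]}A_Tu$. It is unique up to conjugation. The hyperfocal subalgebra is $A_Q$.
\item If $c$ is $G$-stable and $G/N$ is a $p$-group, then $A_{D\cap N}$ is Morita equivalent to $\cO Nc$.
\item Basic Morita equivalent blocks have Morita equivalent hyperfocal subalgebras.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) see~\cite[\S\S6.8, 9.11]{Li}. Part (ii) is the theorem of K\"ulshammer and Puig~\cite{KP}. For (iii) see~\cite[Theorem 1.8]{Pu00} and~\cite[Theorems 14.7 and 15.10]{Pu02}.

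Suppose that an interior $D$-algebra has the form $\bigoplus_{u\in[D/T]}A'u$, where $A'$ is $D$-stable and contains the image of $T$. By Green's indecomposability theorem, every primitive idempotent of its $D$-fixed points is conjugate to one in $A'$. In (iv) we may therefore choose a source idempotent $j$ in $\cO Nc$. Then $j\cO Nj$ is a choice of $A_{D\cap N}$, and $j$ is a full idempotent of $\cO Nc$.

In (v) the second source algebra is $j(\End_\cO(V)\otimes A)j$, for an endopermutation module $V$ and a full primitive $D$-fixed idempotent $j$ (see~\cite[\S9.11]{Li}). We may choose $j$ in $\End_\cO(V)\otimes A_Q$. Cutting this algebra by $j$ gives a hyperfocal subalgebra which is Morita equivalent to $A_Q$.
\end{proof}

\begin{lem}\label{fixed}
Let $\cF$ be a saturated fusion system on $T$ with $Q=\hyp(\cF)\neq1$. Then there are $S\leq T$ and a non-trivial $p'$-element $\alpha\in\Aut_\cF(S)$ such that $|T:C_S(\alpha)|\leq|Q|\,|\Aut(Q)|$.
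\end{lem}

\begin{proof}
By Alperin's fusion theorem we may take $S$ centric and radical. The kernel of the action of $\Aut_\cF(S)$ on $S\cap Q$ is a normal $p$-subgroup, so it lies in $\Inn(S)$. Hence $N_T(S)\cap C_T(Q)\leq S$. Since $C_T(Q)\lhd T$, this forces $C_T(Q)\leq S$. Finally $|S:C_S(\alpha)|\leq|Q|$, since $u^{-1}\alpha(u)\in Q$ for $u\in S$.
\end{proof}

The fusion system of a block need not contain that of a covered block. The next lemma controls how much is lost.

\begin{lem}\label{pairing}
Let $N\lhd H$. Let $c$ be a block of $N$ with maximal Brauer pair $(T,f)$ and fusion system $\cE$. Let $e$ be a block of $C_H(T)$ covering $f$, and let $\cF$ be the category of $H$-conjugations between the subpairs of $(T,e)$.
\begin{enumerate}[(i)]
\item If $S$ is fully centralized in $\cE$, then $\Aut_\cF(S)$ contains the commutator subgroup of $\Aut_\cE(S)$.
\item There are a $p'$-group $X$, acting on $N$ through elements of the stabilizer $I=C_H(T)_f$, and a block of $N\rtimes X$ covering $c$, with defect group $T$, whose fusion system $\cE'$ is contained in both $\cE$ and $\cF$. If the image of $I$ in $\Out(N)$ is generated by the image of a $p'$-element $x\in I$, we may take $X=\langle x\rangle$.
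\item If $\cE'$ is nilpotent, then $X$ is transitive on $\IBr(c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Descending through normal subgroups and applying the Brauer homomorphism shows that $e_S$ covers $f_S$ for all $S\leq T$.

Let $S$ be $\cE$-centric, and let $I_S$ be the stabilizer of $f_S$ in $C_H(S)$. The defect group $Z(S)$ of $f_S$ is central in $I_S$. So the blocks of $C_H(S)$ covering $f_S$ correspond to the blocks of a twisted group algebra of $I_S/C_N(S)$ over $k$. The group $N_N(S,f_S)$ acts on this algebra and centralizes $I_S/C_N(S)$. It therefore acts by scalars on the homogeneous components, that is, through a homomorphism
\[
\omega_S:N_N(S,f_S)\longrightarrow\Hom(I_S,k^\times).
\]
The kernel fixes $e_S$, and it contains all commutators and all $p$-elements. This proves (i) for centric $S$. In general, automorphisms of $S$ extend to the centric subgroup $SC_T(S)$, and (i) follows.

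Let $I_0\leq I$ be the common kernel of the characters $\omega_T(y)$, so that $I/I_0$ is an abelian $p'$-group. A minimal supplement to $I_0$ in $I$ meets $I_0$ inside its own Frattini subgroup, and so is a $p'$-group. Let $X$ be a central $p'$-extension of this supplement such that the simple module of $f$ extends to $C_N(T)\rtimes X$. Elements of $I$ inducing inner automorphisms of $N$ lie in $I_0$, so in the special case of (ii) the group $\langle x\rangle$ will do.

Let $e'$ be the block containing such an extension. Then $(T,e')$ is a maximal Brauer pair for a block of $N\rtimes X$ covering $c$. Its fusion system $\cE'$ lies in $\cE$, as $X$ centralizes $T$ and fixes every $f_S$. An element $y\in N_N(T,f)$ tensors the extension with the restriction of $\omega_T(y)^{\pm1}$ to $X$. Hence it fixes $e'$ only if $\omega_T(y)=1$, and in that case it fixes $e$.

By the first part of the proof, both $\cE'$ and $\cF$ contain $O^{p'}(\Aut_\cE(S))$ for each centric $S$. Every morphism of $\cE$ is a composite of restrictions of such automorphisms and one element of $\Aut_\cE(T)$ (see~\cite[\S I.7]{AKO}). As $\Aut_{\cE'}(T)\leq\Aut_\cF(T)$, we obtain $\cE'\subseteq\cF$. Part (iii) holds because a nilpotent block has one simple module.
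\end{proof}

We shall also apply this when $N$ is a component of a group $G$, the subgroup $T$ is not central in $N$, and $H=N_G(N)$. Then $C_G(S)\leq H$ for every non-central $S\leq T$. So the morphisms provided by the lemma lie in the fusion system of the block of $G$.

\section{Reductions}

Let $m(G)$ be the product of the orders of the non-abelian composition factors of $G$. It does not increase on passing to subgroups.

\begin{defi}
A block $b$ of $G$ is \emph{minimal} if the triple $(m(G),\,|G:O_{p'}(Z(G))|,\,|G|)$ is lexicographically least in its basic Morita equivalence class.
\end{defi}

\begin{prop}\label{minimal}
Let $b$ be a minimal block of $G$. Then every block of a normal subgroup covered by $b$ is $G$-stable, and $O_{p'}(G)$ is central and acts faithfully on $b$. The covered block of a component of $G$ is not nilpotent.
\end{prop}

\begin{proof}
This is the usual application of Proposition~\ref{facts}(i) and (ii), as in~\cite[Proposition 6.1]{AE}. Neither operation increases $m(G)$.
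\end{proof}

The next construction makes it possible to add outer automorphisms of order prime to $p$ to a normal subgroup.

\begin{lem}\label{twist}
Let $b$ be a block of $G$ covering a $G$-stable block $c$ of $N\lhd G$. Let $N\lhd\wt N$, with $\wt N/N$ an abelian $p'$-group. Suppose that the action of $G$ on $N$ extends to $\wt N$, with $N$ acting by conjugation. Let $\mu\leq\cO^\times$ be the group of $|\wt N:N|$-th roots of unity. Then $b$ is basic Morita equivalent to a block $\wh b$ of a group $\wh G$ with $m(\wh G)\leq m(G)$ and the following properties.
\begin{enumerate}[(i)]
\item The group $\wh N=\wt N\times\mu$ is normal in $\wh G$, and $\wh b$ covers a $\wh G$-stable block $\wh c=\wt c\otimes\varepsilon$. Here $\wt c$ covers $c$, and $\varepsilon$ belongs to the inclusion $\mu\to\cO^\times$.
\item Each element of $\wh G$ acts on $\wh N$ as a composite of an inner automorphism, an automorphism induced by $G$, and a \emph{twist} $(x,\zeta)\mapsto(x,\zeta\lambda(x))$ with $\lambda\in\Irr(\wt N/N)$.
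\item Let $(D,e_D)$ be a maximal $\wh b$-Brauer pair, let $T=D\cap N$, and let $f$ be a block of $C_{\wh N}(T)$ covered by $e_T$. Then
\[
N_{\wh G}(T,f)=N_{\wh N}(T,f)\,N_{\wh G}(T,f,e_T).
\]
\end{enumerate}
In particular, if $\wt c$ is nilpotent and $N$ is not solvable, then $b$ is not minimal.
\end{lem}

\begin{proof}
Let $\wt G=(\wt N\rtimes G)/\{(x^{-1},x):x\in N\}$, and identify the $\wt G$-set $\wt G/G$ with $\wt N/N$. Let $\Theta$ be the group of functions $x\mapsto\zeta\lambda(x)$ on this set, where $\zeta\in\mu$ and $\lambda\in\Irr(\wt N/N)$. It is $\wt G$-invariant, so we can form $\Theta\rtimes\wt G$.

The characters of $\Theta$ which restrict to the identity map on the constant functions $\mu$ are the evaluations at points. They form one orbit, and the stabilizer of one of them is $\Theta\rtimes G$. By Fong--Reynolds, $b$ is basic Morita equivalent to a block of $\Theta\rtimes\wt G$. The subgroup $\wt N\times\mu$ is normal and (ii) holds. Passing to the stabilizer of a covered block gives (i).

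Now $J=\wh N\,C_{\wh G}(T)_f$ is normal, by the Frattini argument for maximal $\wh c$-Brauer pairs. Passing to a stabilizer once more, we may assume that the covered block of $J$ is stable. We have $C_J(T)=C_{\wh G}(T)_f$. Let $e'$ be the block of this group which covers $f$ and corresponds to $e_T$. For $g\in N_{\wh G}(T,f)$, the pairs $(T,e')$ and $(T,{}^ge')$ belong to the same block of $J$. They are $J$-conjugate, since $T$ is the intersection of $N$ with any defect group of this block containing $T$. Hence they are conjugate under $N_{\wh N}(T,f)$, which gives (iii).

The last assertion follows from Proposition~\ref{facts}(ii).
\end{proof}

We now specialize. Let $b$ be minimal, and let $L$ be a component of $G$ which is a quotient of $\bH^F$, where $\bH$ is simple and simply connected in characteristic different from $p$. Let $N$ be the product of the conjugates of $L$. Write $N=\bG^F/Z$, where $\bG$ is semisimple and $\bG^F$ is a direct product of copies of $\bH^F$.

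Choose a regular embedding $\bG\leq\wt\bG$, factor by factor, such that $\Aut(\bG^F)$ acts on $\wt\bG^F$. In type $A$ use general linear groups. Let $\wt N$ be the quotient by $Z$ of the largest subgroup of $\wt\bG^F$ in which $\bG^F$ has $p'$-index, and apply Lemma~\ref{twist}. Since $\wt\bG^F/\wt N$ is a $p$-group (up to $Z$), the block $\wt c$ lies in the series of a semisimple $p'$-element $\wt s\in\wt\bG^{*F}$. Its centralizer is connected.

Suppose further that $\bH$ is classical of rank at least $5$. By restricting scalars to the prime field, we choose $(\bG,F)$ so that every automorphism of $\bG^F$ comes from a unique automorphism of the algebraic group $\bG$ commuting with $F$. Field automorphisms then permute the simple factors.

Let $\wt\bM_1$ be an $F$-stable Levi subgroup dual to the smallest Levi subgroup containing $C_{\wt\bG^*}(\wt s)$. Together with its idempotent for the series of $\wt s$, it is unique up to $\bG^F$-conjugacy, and the stabilizer of this pair in $\wt\bG^F$ is $\wt\bM_1^F$. So the stabilizer $G_1$ of the pair in $\wh G$ satisfies $\wh G=NG_1$. Let $\bS$ be the largest subtorus of $Z(\wt\bM_1)\cap\bG$ centralized by $G_1$.

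\begin{prop}\label{jordan}
In this situation $\bS=1$.
\end{prop}

\begin{proof}
Suppose not. Put $\bM=C_\bG(\bS)$ and $\wt\bM=C_{\wt\bG}(\bS)$, and let $G_0$ be the product of $G_1$ with the image of $\bM^F$. Then $\wh G=NG_0$ and $G_0\cap N=\bM^F/Z$, so $m(G_0)<m(G)$. We show that $\wh b$ is basic Morita equivalent to a block of $G_0$, which contradicts minimality.

A general cocharacter of $\bS$ defines a $G_0$-stable parabolic subgroup $\bP$ with Levi complement $\bM$. Let $Y$ be the associated Deligne--Lusztig variety of $\bG$. The group $\Delta=\bG^F\rtimes G_0$ acts on $Y$, the first factor by translations and the second by automorphisms. The right action of $\bM^F$ is the action of a normal subgroup of $\Delta$.

Let $s\in\bM^*$ be the image of $\wt s$, and let $e\in\cO\bM^F$ be the idempotent of its series. It is $G_0$-stable. Since $C_{\bG^*}(s)^\circ\leq\bM^*$, the cohomology $H^*_c(Y,\cO)e$ is $\cO$-free and concentrated in one degree~\cite[Theorem 11.7]{BR}. Call this $\cO\Delta$-module $U$.

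The module $U\otimes_{\cO Z}\cO$ is a module for
\[
N\rtimes G_0\cong\{(g,h)\in\wh G\times G_0: gN=hN\}.
\]
Induce it to $\wh G\times G_0$, and multiply by $\varepsilon$ and by the $G_0$-stable idempotent of the series of $\wt s$ in $\wt\bM^F$. This gives a bimodule $W$ graded by $\wh G/\wh N$.

As $C_{\wt\bG^*}(\wt s)\leq\wt\bM^*$, the Bonnaf\'e--Rouquier bimodule for $\wt\bG^F$ and $\wt\bM^F$ is a Morita bimodule~\cite[Theorem B$'$]{BR}. It is graded by $\wt\bG^F/\bG^F$, and $Z$ acts in the same way on both sides. Taking the part of $p'$-degree and factoring out $Z$ gives the identity component of $W$, which is thus a Morita bimodule. By~\cite{Ma}, so is $W$.

It remains to find the sources. Let $C$ be Rickard's complex~\cite{Ri} of $p$-permutation $\cO\Delta$-modules for $Y$, multiplied by $e$. For a $p$-subgroup $P\leq\Delta$, the Brauer quotient $C(P)$ is homotopy equivalent to the complex for $Y^P$, multiplied by $\Br_P(e)$.

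By~\cite[\S3.A]{BDR}, the variety $Y^P$ is empty unless $P$ is conjugate into $G_0$. For $P\leq G_0$ it is the Deligne--Lusztig variety of $\bP^P$ in $\bG^P$. By~\cite[\S4]{BDR}, the element $\Br_P(e)$ is then a sum of idempotents of series of $(\bM^P)^\circ$ whose connected centralizers again lie in the dual Levi subgroup. So $C(P)$ has homology in at most one degree, namely $\dim Y^P$.

Consequently every Brauer quotient of the complex $\End_\cO(C)$ has homology in degree zero only. A map of $p$-permutation modules which is surjective on all Brauer quotients is split, and dually. Hence $\End_\cO(C)$ is homotopy equivalent to $\End_\cO(U)$. This is therefore a $p$-permutation module, and its Brauer quotient at $P$ vanishes unless $P$ is conjugate into $G_0$. So the summands of $U$ have endopermutation sources and vertices in $G_0$. These vertices meet $Z$ trivially, so the same holds for $U\otimes_{\cO Z}\cO$. Thus the summands of $W$ have endopermutation sources.
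\end{proof}

\section{Blocks of quasisimple groups}

Let $\bH$ be simple and simply connected in characteristic different from $p$, with a Frobenius map $F$ over $\mathbb{F}_q$. We also allow Suzuki and Ree groups over $\mathbb{F}_q$. Let $e$ be the order of $q$ modulo $p$, or modulo $4$ if $p=2$, and let $p^a$ be the $p$-part of $q^e-1$. We first extract what we need from the classification of blocks of these groups.

\begin{prop}\label{lie}
Let $\bH\leq\wt\bH$ be a regular embedding. Let $\wt c$ be a block of $\wt\bH^F$ in the series of $\wt s$, with defect group $\wt T$, covering the block $c$ of $\bH^F$.
\begin{enumerate}[(i)]
\item If $\wt c$ is not nilpotent, then $\IBr(c)$ is not contained in a single orbit of $\Aut(\bH^F)$.
\item There is a constant $a_0$, depending only on $p$, for which the following holds. There is an abelian subgroup $A\leq\wt T\cap\bH$ such that, for $j\leq a-a_0$, every $p'$-automorphism in the fusion system of $\wt c$ which centralizes $A^{p^j}$ is trivial.
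\item Let $\bH$ be classical. The centralizer of $\wt s$ has one classical factor $H_i$, over a field $\mathbb{F}_{q^{d_i}}$, for each Frobenius orbit of eigenvalues (up to inversion in types $B$, $C$ and $D$). The block $\wt c$ has a weight $w_i\geq0$ at each factor, with the following properties.

The order of $\wt T\cap\bH$ is bounded in terms of $p$, $a$, $\sum w_i$ and the $p$-parts of the $d_i$. Modulo a central subgroup, $\wt T$ contains a direct product of $w_i$ isomorphic non-trivial cyclic groups, which are permuted as $S_{w_i}$ in the fusion system.

If $\wt\bH=\mathrm{GL}_n$, then $\wt T=\prod\wt T_i$, where $\wt T_i\neq1$ if and only if $w_i>0$. The $\wt T_i$ act on independent subspaces of the natural module, and the eigenvalues of $\wt s$ attached to each subspace are determined by the maximal Brauer pair.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bM$ be dual to the smallest Levi subgroup containing the centralizer of $\wt s$. By~\cite[Theorem 1.1]{BDR}, the block $\wt c$ corresponds to a block $d$ of $\bM^F$ with the same defect group and fusion system. The bijection of characters preserves the $a$-invariant, that is, the valuation of the degree polynomial. The element $\wt s$ is isolated in $\bM^*$.

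Such blocks are described in~\cite{CE99,En,KM13}; see also~\cite[Theorem A]{KM15}. Applied to the simple factors of $\bM$, the description gives an $e$-split Levi subgroup $\bL\leq\bM$ and an $e$-cuspidal character $\lambda$ of $\bL^F$ with three properties.
\begin{itemize}
\item The character $\lambda$ lies over a character of $[\bL,\bL]^F$ of central defect, so its block is nilpotent.
\item This block and $Z(\bL)^F_p$ form a $d$-Brauer pair.
\item The block $d$ contains the $e$-Harish-Chandra series of $(\bL,\lambda)$. Under Jordan decomposition this is a unipotent $e$-Harish-Chandra series of the centralizer of $\wt s$.
\end{itemize}

(i) If $\wt c$ is not nilpotent then $\bL\neq\bM$. As $\wt s$ is isolated, the unipotent series then lies above a proper Levi subgroup. The $a$-invariant is not constant on such a series. In classical types one sees this by adding the same hook or cohook at different places, and in exceptional types from the tables of~\cite{BMM}. So it is not constant on $\Irr(\wt c)$.

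By~\cite{GM}, each $\chi\in\Irr(\wt c)$ has a unique unipotent class of maximal dimension on which its average value is non-zero, and this dimension determines the $a$-invariant. Restrict $\chi$ to the $p$-regular elements of $\bH^F$ and sum over $\Aut(\bH^F)$. Automorphisms permute the unipotent classes, preserving dimensions and average values. So the $a$-invariant of $\chi$ can be read from this sum. If $\IBr(c)$ lay in one orbit, all these sums would be proportional, a contradiction.

For Suzuki and Ree groups, (i) is read from the known decomposition numbers~\cite{Hi,Him}: a non-nilpotent block has simple modules of different dimensions.

(ii) Take $A=Z(\bL)^F_p\cap[\bM,\bM]$. A root of $\bM$ outside $\bL$ is non-trivial on the Sylow $\Phi_e$-subtorus of $Z(\bL)\cap[\bM,\bM]$. Its restriction to $A$ has order at least $p^{a-a_0+1}$ for a suitable constant $a_0$. This is clear from the usual coordinates in classical types, and only finitely many other root systems occur.

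For $j\leq a-a_0$ we thus have $C_\bM(A^{p^j})^\circ=\bL$. The centralizer of a $p$-subgroup has a $p$-group of components. Hence the Brauer pair at $A^{p^j}$ has a nilpotent block, which proves (ii).

(iii) For odd $p$ see~\cite{Bro,FS82,FS89,CE99}. For $p=2$ the block $d$ is a principal block tensored with a linear character~\cite[Theorem 21.14]{CE04}. One then takes for $w_i$ the largest $w$ such that $H_i$ has a Levi factor $\mathrm{GL}_w$ or $\mathrm{GU}_w$.
\end{proof}

From now on, \emph{bounded} means bounded in terms of $p$ and the order of the hyperfocal subgroup.

\begin{prop}\label{components}
Let $b$ be a minimal block of $G$ with defect group $D$ and hyperfocal subgroup $Q$, and let $L$ be a component of $G$. Then $Q\cap L$ is not contained in $Z(L)$, and both $|D\cap L|$ and $|\Out(L)|_p$ are bounded.
\end{prop}

\begin{proof}
Let $c$ be the covered block of $L$. It is not nilpotent, and its defect group is $T=D\cap L$. Let $\cE$ be its fusion system, and let $X$ and $\cE'$ be given by Lemma~\ref{pairing}. We have $\hyp(\cE')\leq Q\cap L$. A $p'$-automorphism in $\cE$ with commutators in $Z(L)$ is trivial. So the first assertion holds whenever $\cE'$ is not nilpotent.

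\medskip\noindent\emph{Case 1: $L/Z(L)$ is of Lie type in characteristic $p$.}
Here $T$ is a Sylow subgroup and $\cE$ is the fusion system of $L$. An automorphism of $p'$-order centralizing $T$ is trivial (see~\cite[\S3.1]{GLS}). Hence $\cE'=\cE$, and $T=\hyp(\cE)\leq Q$ because $L$ is perfect. This leaves finitely many possibilities for $L$.

\medskip\noindent\emph{Case 2: $L$ is a quotient of a group $\bH^F$ as above.}
Form $\wh G$, $\wh N$ and $\wt c$ as in Section~3. By Lemma~\ref{twist}, $\wt c$ is not nilpotent. Nilpotency is unchanged by extensions of $p$-power index, and the factors of $\wt c$ differ only by isomorphisms and linear characters. So Proposition~\ref{lie}(i) applies to each factor. By Lemma~\ref{pairing}(iii), $\cE'$ is not nilpotent.

\emph{The exponent $a$ is bounded.} Apply Lemma~\ref{pairing} to $\wh N\lhd\wh G$. For the same reason as before, we get a non-nilpotent subsystem of the fusion system of $\wh c$, with hyperfocal subgroup of order at most $|Q|$. By Lemma~\ref{fixed}, it contains a non-trivial $p'$-automorphism which centralizes a subgroup of bounded index $p^j$ in the defect group of $\wh c$. That subgroup contains all $p^j$-th powers. Proposition~\ref{lie}(ii), applied to every factor, gives $a<j+a_0$.

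This bounds the $p$-parts of the groups of field and diagonal automorphisms, and so bounds $|\Out(L)|_p$. It also bounds $|L|_p$ unless $\bH$ is classical of rank at least $5$. Assume that it is, and use the notation of Proposition~\ref{lie}(iii) for the factor belonging to $L$.

\emph{Each $w_i$ is bounded.} If $w_i\geq5$, then the alternating group of degree $w_i$ is perfect and generated by $p'$-elements. By Lemma~\ref{pairing}(i), its action on the cyclic factors, restricted to the defect group of $\wh c$, lies in the fusion system of $\wh b$. The resulting commutators lie in the hyperfocal subgroup, and they generate a group whose order grows with $w_i$.

It remains to bound the $p$-parts of the $d_i$ and the number of $i$ with $w_i>0$. Let $G_2$ be the stabilizer in $G_1$ of a simple factor of $\bG$ belonging to $L$. By Proposition~\ref{jordan}, $G_2$ fixes no non-trivial cocharacter of $Z(\wt\bM_1)$ in that factor, for otherwise the sum over its $G_1$-orbit would lie in $\bS$. The same then holds in the dual group. Elements of $G_2$ induce no field automorphism on the factor.

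\emph{Types $B$, $C$ and $D$.} Lift the image of $\wt s$ in the adjoint dual group to an isometry $\dot s$ of the natural module. Elements of $G_2$ act, modulo the dual Levi subgroup, through isometries sending $\dot s$ to $\pm\dot s$. Suppose that $\dot s$ has an eigenvalue $\xi$ with $\xi^4\neq1$. Then the cocharacter with weight $1$ on the eigenspaces of $\pm\xi$, weight $-1$ on those of $\pm\xi^{-1}$ and weight $0$ elsewhere is fixed. So all eigenvalues are fourth roots of unity. There are at most three factors $H_i$, and each $d_i\leq2$.

\emph{Type $A$.} Elements of $G_2$ permute the eigenvalues of $\wt s$ by maps $\xi\mapsto\omega\xi^{\pm1}$. Here $\omega$ comes from a twist, so it is a Frobenius-fixed scalar of $p'$-order, and the sign records whether a graph automorphism occurs. Let $\Omega$ be the cyclic group of the $\omega$ occurring with sign $+$.

If only the sign $+$ occurs, then $\Omega$ is transitive on the eigenvalues, as there is no fixed cocharacter. Otherwise some map $\xi\mapsto\omega\xi^{-1}$ occurs, and it acts on cocharacters as minus a permutation. If it interchanged two $\Omega$-orbits, then weights $1$ and $-1$ on these orbits would give a fixed cocharacter. So $\xi^2\in\omega\Omega$ for all eigenvalues $\xi$.

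In either case there are at most two $\Omega$-orbits. The square of the Frobenius map acts on each orbit as multiplication by an element of $\Omega$. Hence $d_i$ divides $2|\Omega|$, and its $p$-part is at most $2$.

The group $\Omega$ also has at most two orbits on the factors $H_i$, and it preserves their weights. Consider an orbit of $h\geq3$ factors of positive weight. Choose an element of $G_2$ giving a generator of $\Omega$. By the Frattini argument and Lemma~\ref{twist}(iii), we may adjust it by $\wh N$ so that it fixes the Brauer pairs of both $\wh c$ and $\wh b$ at the defect group of $\wh c$. Replace it by its $p'$-part, which gives the same element of $\Omega$. We obtain a $p'$-automorphism in the fusion system of $\wh b$ which permutes the $h$ corresponding subspaces cyclically. Its commutator with the elements of order $p$ and determinant $1$ in $\prod Z(\wt T_i)$ has order at least $p^{h-2}$. So $h$ is bounded.

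By Proposition~\ref{lie}(iii), $|T|$ is bounded in all types.

\medskip\noindent\emph{Case 3: the remaining groups.}
Now $L$ is a cover of an alternating group, or is one of finitely many other groups: covers of sporadic groups, the Tits group and exceptional covers. In the alternating case a block of weight $w$ has $w$ disjoint $p$-cycles which are permuted by the alternating group of degree $w$ in the fusion system (see~\cite{Cab} for spin blocks). So $w$ is bounded, exactly as for the $w_i$ above. Thus $|T|$ and $|\Out(L)|$ are bounded, and we need only show that $\cE'$ is not nilpotent.

The block $c$ determines a faithful character of $O_{p'}(Z(L))$. The action of outer automorphisms on Schur multipliers~\cite[\S6.3]{GLS} shows that the stabilizer $\Out(L)_c$ is a $2$-group. If $p$ is odd, it has order at most $2$ unless $L/O_p(L)\cong2.L_3(4)$. Each faithful block of positive defect of that group has simple modules of different dimensions~\cite{JLPW}, so there Lemma~\ref{pairing}(iii) applies.

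If $X$ induces only inner automorphisms, then $\cE'=\cE$, which is not nilpotent. So we may assume that $p$ is odd, that $|\Out(L)_c|=2$, and that $X=\langle x\rangle$ for a $2$-element $x$ inducing an outer automorphism. The element $x$ centralizes $Z(L)$. Suppose that $\cE'$ is nilpotent, so that the blocks of $\wt L=L\rtimes\langle x\rangle$ covering $c$ are nilpotent.

Let $N=L^t/Z$ be the product of the conjugates of $L$. Then $G$ acts on $L^t$ through $\Aut(L)_c\wr S_t$. The map $\wt L/Z(L)\to\Aut(L)_c$ is surjective, and its kernel is a $2$-group. Let $G'$ be the pullback of $G$ along the induced map of wreath products. It is an extension of $G$ by a $p'$-group, so $b$ inflates to a basic Morita equivalent block of $G'$, and $m(G')=m(G)$. Moreover $N$ embeds as a normal subgroup of $G'$, and $G'$ acts on $\wt N=\wt L^t/Z$ as required in Lemma~\ref{twist}. That lemma and Proposition~\ref{facts}(ii) now contradict the minimality of $b$.
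\end{proof}

\section{Bounding the defect}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $b$ be a minimal block of $G$, with defect group $D$, fusion system $\cF$ and hyperfocal subgroup $Q$. Put
\[
E=E(G),\qquad P=O_p(G),\qquad Z=O_{p'}(G),\qquad N=O^p(G).
\]
Then $Z$ is central and $F^*(G)=ZPE$. By Proposition~\ref{components}, the image of $Q\cap E$ in $E/Z(E)$ meets every simple factor non-trivially. So $G$ has at most $\log_p|Q|$ components. By the same proposition, $|D\cap E|$ and $|\Out(E)|_p$ are bounded.

\emph{The action of $N$ on $P$.} The covered block of $C_G(P)$ is $G$-stable, so $\Aut_G(P)=\Aut_\cF(P)$, and $\Aut_D(P)$ is a Sylow subgroup of this group. In particular $[P,N]\leq Q$. Put $\Sigma=N/C_N(P)=O^p(\Aut_G(P))$.

By the hyperfocal subgroup theorem, a Sylow $p$-subgroup of $\Sigma$ is generated by the groups $[R,x]$, where $R\leq\Aut_D(P)$ and $x$ is a $p'$-element normalizing $R$. By the extension axiom, $x$ extends to a $p'$-automorphism in $\cF$ of the preimage of $R$ in $D$. Hence $[R,x]\leq\Aut_Q(P)$, and $|\Sigma|_p\leq|Q|$. The kernel of the action of $\Sigma$ on $[P,N]$ is a $p$-group, so $|\Sigma|$ is bounded. The fibres of the map $u\mapsto([u,x])_{x\in\Sigma}$ on $P$ are the cosets of $C_P(N)$. Therefore $|P:C_P(N)|$ is bounded.

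\emph{The index of $P$ in $D$.} Let $H=C_G(E)$. Then $F^*(H)=ZP$, so $\overline H=H/ZP$ embeds in $\Out(P)$, and $O_p(\overline H)=1$. Hence $F^*(\overline H)$ lies in $O^p(\overline H)$, which is a section of $\Sigma$. So $|\overline H|$ is bounded. Since $G/EH$ embeds in $\Out(E)$, it follows that $|G:F^*(G)|_p$ is bounded.

As $D\cap F^*(G)=P(D\cap E)$, the index $|D:P|$ is bounded. Hence so is $|D:C_D(N)|$.

\emph{The order of $D\cap N$.} We have $E\leq N$. The image $Z_0$ of $C_P(N)\cap N$ in $N/E$ is central, and by the above it has bounded index in a Sylow $p$-subgroup. As $N/E$ has no non-trivial $p$-quotient, $Z_0$ is a quotient of the Schur multiplier of $(N/E)/Z_0$. The $p$-part of this multiplier embeds in the multiplier of a Sylow subgroup, so $|Z_0|$ is bounded. Thus $|N:E|_p$ is bounded, and so is $|D\cap N|\leq|D\cap E|\,|N:E|_p$.
\end{proof}

\section{Donovan's conjecture for hyperfocal subalgebras}

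Conjecture~\ref{donovan} concerns ungraded algebras, whereas seeds and hyperfocal subalgebras involve gradings. The following result closes this gap. It applies to any order Morita equivalent to a block. Indeed, $H\!H^1(\cO G)$ is the first cohomology of a permutation $\cO G$-module, and so is zero.

\begin{prop}\label{gradings}
Let $\Lambda$ be an $\cO$-order such that $K\otimes\Lambda$ is separable and $H\!H^1(\Lambda)=0$, and let $\Gamma$ be a finite group. Then $\Lambda$ has finitely many $\Gamma$-gradings up to conjugation by $\Lambda^\times$.
\end{prop}

\begin{proof}
Gradings are given by systems of orthogonal projections satisfying polynomial conditions. So they are the $\cO$-points of an affine $\cO$-scheme $\mathcal X$ of finite type. The smooth group scheme $\mathcal U$ of units of $\Lambda$ acts on $\mathcal X$.

A deformation of a grading over the dual numbers $\cO[\epsilon]$ replaces $\Lambda_g$ by the span of the elements $x+\epsilon\delta(x)$, where $\delta$ maps $\Lambda_g$ into $\bigoplus_{h\neq g}\Lambda_h$. For $x\in\Lambda_g$ and $y\in\Lambda_h$, the element $\delta(xy)-\delta(x)y-x\delta(y)$ must lie in $\Lambda_{gh}$. It has no component of that degree, so it is zero. Thus $\delta$ is a derivation, and it is inner.

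Hence each orbit map $\mathcal U\to\mathcal X$ is surjective on tangent modules at $\cO$-points. The same argument over an algebraic closure of $K$ shows that the generic fibre of $\mathcal X$ is smooth.

By N\'eron's smoothening theorem~\cite[\S3.1, Theorem 3]{BLR}, there is a proper morphism $\mathcal X'\to\mathcal X$, which is an isomorphism on generic fibres, such that the $\cO$-points of the smooth locus $\mathcal X'_{\mathrm{sm}}$ map bijectively to $\mathcal X(\cO)$. Fix an orbit. By properness, its orbit map lifts to $\mathcal X'$ on an open subscheme of $\mathcal U$ which meets the special fibre.

At an $\cO$-point of this subscheme, the tangent module of $\mathcal X'_{\mathrm{sm}}$ injects into that of $\mathcal X$. So the lift is surjective on tangent modules, and is therefore smooth there. By Hensel's lemma, the orbit contains every $\cO$-point reducing into a certain non-empty open subset of the special fibre of $\mathcal X'_{\mathrm{sm}}$. Different orbits give disjoint open subsets. So there are at most as many orbits as this fibre has irreducible components.
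\end{proof}

\begin{cor}\label{crossed}
Let $B$ be a block and $\Gamma$ a finite $p$-group. Up to graded isomorphism there are finitely many crossed products of $\Gamma$ which are Morita equivalent to $B$ and have a basic identity component.
\end{cor}

\begin{proof}
Let $\Lambda$ be one of them. By Green's theorem, indecomposable projective $\Lambda_1$-modules induce to indecomposable $\Lambda$-modules. Two of them induce to isomorphic modules only if they are $\Gamma$-conjugate. So each indecomposable projective occurs in $\Lambda$ at most $|\Gamma|$ times. This leaves finitely many orders $\Lambda$, and we apply Proposition~\ref{gradings}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
By Proposition~\ref{facts}(v) we may take a minimal block $b$ of $G$, which satisfies the bounds of Theorem~\ref{main}. Put $N=O^p(G)$, $T=D\cap N$ and $\Gamma=D/C_D(N)$, and let $\pi:D\to\Gamma$ be the quotient map. The groups $T$ and $\Gamma$ have bounded order. The covered block $c$ of $N$ is $G$-stable, so $b=c$ and $G=ND$.

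(i) By Proposition~\ref{facts}(iii) and (iv), the hyperfocal subalgebra $A_Q$ is the identity component of a crossed product of $T/Q$ which is Morita equivalent to $\cO Nc$. By Conjecture~\ref{donovan}, this block lies in one of finitely many Morita equivalence classes. Cut the crossed product by a basic idempotent of $A_Q$ and apply Corollary~\ref{crossed}.

(ii) Let $G'=N\rtimes\Gamma$. Then $c$ is a block of $G'$ with defect groups of bounded order $|T||\Gamma|$. Let $i$ be a basic idempotent of $\cO Nc$, and put $\Lambda=i\cO G'i$. By Conjecture~\ref{donovan} and Corollary~\ref{crossed}, there are finitely many possibilities for the $\Gamma$-graded order $\Lambda$.

For $t\in T$ the element $t^{-1}\pi(t)$ of $G'$ centralizes $N$. So $\tau(t)=t^{-1}\pi(t)i$ defines a homomorphism to the homogeneous units of $\Lambda$, whose values centralize $\Lambda_1$. Two such units of the same degree, both of order dividing $|T|$, differ by a $|T|$-th root of unity in $Z(\Lambda_1)$. There are finitely many of these, and so finitely many possibilities for the seed $(\Gamma,T,\Lambda,\tau)$.

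Finally, $G$ is the quotient of $N\rtimes D$ by $\{(t^{-1},t):t\in T\}$, and
\[
i\,\cO(N\rtimes D)\,i\cong\bigoplus_{d\in D}\Lambda_{\pi(d)}\otimes d,
\]
with $(t^{-1},t)i$ corresponding to $\tau(t)\otimes t$. Hence $i\cO Gi\cong\Lambda[D,\pi]$. Since $i$ is a full idempotent of $\cO Gb$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Given a seed, there are at most $|D|^{|T|}$ embeddings of $T$ in $D$, and at most $|\Gamma|^{\log_p|D|}$ homomorphisms $D\to\Gamma$. This gives (i).

The algebra $i\cO Gi$ has rank $|D:T|$ times that of $\Lambda_1$, and this rank bounds its Cartan invariants. This gives (ii).

The Frobenius map of $k$ permutes the reductions of the finitely many seeds constructed above, since it permutes the blocks of each group. It commutes with the construction of $\Lambda[D,\pi]$ for fixed $D$ and $\pi$. This gives (iii).
\end{proof}

If $D$ is abelian, then the blocks of $N$ and $G'$ used above have abelian defect groups. So for $2$-blocks with abelian defect groups, Theorem~\ref{finite} and Corollary~\ref{cor} need only~\cite{EEL} in place of~\cite{OA2}.

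\end{document}
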